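\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\quot}{/\negmedspace/}
\newcommand{\moduli}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Nov}{\widehat{\Lambda}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the McBreen--Shenfeld presentation of the equivariant quantum cohomology of a smooth hypertoric variety, using a dimension count and associativity. The only curve counted is the line through two points.
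\end{abstract}

\title{Hypertoric Quantum Cohomology from Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
In this paper we give a new proof of the presentation, due to McBreen and Shenfeld \cite{MS}, of the quantum cohomology of a smooth hypertoric variety. These varieties are the symplectic resolutions that arise from Hamiltonian reduction of a vector space by a torus. They serve as a test case for conjectures on general symplectic resolutions, and the presentation is used for this purpose in \cite{MP, KMP}.

We first fix notation, leaving the details to section \ref{sechypertoric}. Let $\MM$ be the reduction of $T^*\C^n$ by a torus $T^k\le T^n$. Put $T^d=T^n/T^k$ and $\GG=T^d\times\C^*$, where $\C^*$ acts on the cotangent fibers with weight $\hbar$. The coordinates of $\C^n$ cut out divisors with classes $u_1,\dots,u_n\in H^2_{\GG}(\MM)$. Each circuit $S$ of the associated hyperplane arrangement has a splitting $S=S^+\sqcup S^-$ and a curve class $\beta_S$. We write $\Nov$ for the Novikov ring.

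\begin{theorem}[{\cite[Theorem 1.1]{MS}}]
\label{main}
For any smooth hypertoric variety $\MM$, the $\GG$-equivariant quantum cohomology ring is the quotient of $\Nov[u_1,\dots,u_n,\hbar]$ by the relations
\begin{equation}
\label{relations}
\prod_{i\in S^+}u_i\prod_{i\in S^-}(\hbar-u_i)=q^{\beta_S}\prod_{i\in S^+}(\hbar-u_i)\prod_{i\in S^-}u_i,
\end{equation}
one for each circuit $S$.
\end{theorem}

We also recover the rationality of the product in $q$, in a form which allows numerical values of $q$ to be substituted in the presentation.

\begin{proposition}
\label{rational}
Let $\Lambda\subset\Nov$ be the $\C$-algebra generated by $q^{\beta_S}$ and $(1-(-1)^{|S|}q^{\beta_S})^{-1}$ for all circuits $S$. The quantum product is defined over $\Lambda$, and Theorem \ref{main} holds with $\Lambda$ in place of $\Nov$.
\end{proposition}

\vspace{4mm}

\noindent
The proof in \cite{MS} writes quantum multiplication by a divisor in terms of Steinberg correspondences, following \cite{BMO}, and takes the invariants of $T^*\PP^{m}$ in all degrees from \cite{MO}. Jiang and Tseng \cite{JT} gave a second proof, valid for orbifolds. They pass to the Lawrence toric variety $Y\supset\MM$ of \cite{HS} and apply the toric mirror theorem \cite{CCIT}. On $Y$ the relations have the form predicted by Batyrev \cite{Bat}, and such relations can also be derived from the Seidel representation or from shift operators \cite{MT, Iri, RZ}. A $K$-theoretic version is proved with quasimaps in \cite{SZ}.

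Our proof uses none of these tools, and involves no localization computation. From Gromov--Witten theory it needs the virtual dimension, deformation invariance and associativity. Like \cite{MS}, we take the classical cohomology ring from \cite{HP}.

There are two steps. A dimension count on $Y$ shows that (\ref{relations}) holds with $q^{\beta_S}$ replaced by $f_{s}(q^{\beta_S})$, where $f_s(t)=t+O(t^2)$ is an unknown series depending only on $s=|S|$. We then look at one arrangement with three circuits, a simplex with one wall doubled. Its three relations are consistent only if
\[
f_s(t_1t_2)=f_2(t_1)f_s(t_2),
\]
and this forces $f_s(t)=t$.

Several ideas are borrowed. The passage to $Y$ is that of \cite{JT}. The dimension count is modeled on \cite[Lemma 5.1]{MS}, although on $Y$ it applies directly to the virtual class. Isolating one circuit in a generic fiber is the method of \cite{BMO, MS}. Gathmann \cite{Gat} used associativity on an auxiliary variety, a blow-up of $\PP^3$, to recover the multiple cover formula of \cite{AM}, and our second step is in the same spirit. The functional equation, and the proof that results from it, appear to be new.

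\vspace{4mm}

\noindent
Sections \ref{secQH} and \ref{sechypertoric} collect background on quantum cohomology and on hypertoric varieties. The series $f_s$ is constructed in section \ref{secdivisors}. In section \ref{secrelations} we determine it and prove the two statements above.

\section{Quantum cohomology of noncompact varieties}
\label{secQH}

\subsection{The quantum product}
Cohomology has complex coefficients. Dimensions and degrees are complex, so a divisor has degree one.

Let $X$ be a smooth variety with $c_1(X)=0$, projective over an affine variety, and acted on by a torus $T$. The space $\moduli_{0,3}(X,\beta)$ of genus zero stable maps has an equivariant virtual class of dimension $\dim X$, and its evaluation maps are proper. Identifying equivariant Borel--Moore homology of $X$ with $H^\bullet_T(X)$, one sets
\[
(\gamma*\gamma')_\beta=\ev_{3*}\left(\ev_1^*\gamma\cdot\ev_2^*\gamma'\cap[\moduli_{0,3}(X,\beta)]^{vir}\right),
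\qquad
\gamma*\gamma'=\sum_\beta q^\beta(\gamma*\gamma')_\beta .
\]
By the projection formula this agrees with the definition through the Poincar\'e pairing. The product is commutative, associative, graded and $H_T^\bullet(pt)$-bilinear, and it commutes with restriction to subtori. Its unit is $1$ and its $\beta=0$ term is the cup product. See \cite{Beh} and \cite[\S 2]{Iri}.

We write $\prod^*$ for an iterated quantum product. Products of cohomology classes without a star are cup products.

\subsection{Deformation}
We use deformation invariance in the following standard form.

\begin{lemma}
\label{fiber}
Let $\phi:X\to B$ be an equivariant map to a smooth affine variety, and let $b\in B$ be a fixed point which is a regular value. Then restriction to the fiber $X_b$ preserves quantum products, where curve classes of $X_b$ are recorded by their images in $X$.
\end{lemma}

\begin{proof}
Since $B$ is affine, $\phi$ is constant on every stable map $f:C\to X$. It therefore induces a morphism $\moduli_{0,3}(X,\beta)\to B$ with fiber $\moduli_{0,3}(X_b,\beta)$ over $b$. Apply $R\Gamma(C,f^*-)$ to
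\[
0\to TX_b\to TX|_{X_b}\to T_bB\otimes\OO\to0 .
\]
In genus zero $R\Gamma(C,\OO_C)=\C$, so the two obstruction theories differ by $T_bB$; that is, they are compatible over $\{b\}\to B$. For compatible obstruction theories, the Gysin map $b^!$ takes one virtual class to the other \cite[Propositions 5.10 and 7.5]{BF}. Finally, $b^!$ commutes with $\ev_{3*}$, and on $X$ it is restriction to $X_b$.
\end{proof}

\section{Hypertoric and Lawrence varieties}
\label{sechypertoric}

\noindent
This section contains standard material from \cite{BD, HS, Konno}, with the conventions of \cite{MS}.

\subsection{Definitions}
Let $T^k\le T^n=(\C^*)^n$ be a subtorus with quotient $T^d$. Write $a_i\in\lt^d_\Z$ for the image of the basis vector $e_i\in\Z^n$, so that $\lt^k_\Z\subset\Z^n$ is the lattice of linear relations among the $a_i$. Let $\chi_i\in(\lt^k)^*$ be the $i$-th coordinate. Then $T^k$ acts on the coordinates $z_i,w_i$ of $T^*\C^n$ with weights $\chi_i,-\chi_i$.

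Fix a character $\theta$ of $T^k$. A point of $T^*\C^n$ is \emph{semistable} if $\theta$ is a nonnegative combination of the weights of its nonzero coordinates. The \emph{Lawrence variety} is the GIT quotient
\[
Y=T^*\C^n\quot_{\!\theta}\,T^k,
\]
which is projective over an affine variety. The functions $\mu_i=z_iw_i$ descend to $Y$. The \emph{hypertoric variety} $\MM\subset Y$ is the zero fiber of the moment map $\mu=\sum_i\mu_i\chi_i:Y\to(\lt^k)^*$.

The torus $\TT=(\C^*)^{2n}/T^k$ acts on $Y$ by scaling the coordinates. Its subgroup $\GG=T^d\times\C^*$, in which $\C^*$ scales all the $w_i$, preserves $\MM$.

\subsection{Circuits and stability}
A lift $\hat\theta\in\Z^n$ of $\theta$ defines an arrangement of hyperplanes $H_i=\{\xi:\xi(a_i)+\hat\theta_i=0\}$ in $(\lt^d)^*_{\mathbb{R}}$. As usual, the normals $a_i$ are nonzero. Call $I\subset\{1,\dots,n\}$ \emph{independent} if the $a_i$, $i\in I$, are linearly independent. A \emph{circuit} is a minimal dependent set. It has at least two elements, and it supports a linear relation which is unique up to scale.

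We assume throughout that $\MM$ is smooth. This means that the arrangement is
\begin{itemize}
\item \emph{unimodular}: every independent family of $a_i$ is part of a basis of $\lt^d_\Z$;
\item \emph{simple}: $\theta$ is nonzero on the relation supported on each circuit. Equivalently, the circuits are the minimal $S$ with $\bigcap_{i\in S}H_i=\emptyset$.
\end{itemize}
The relation on a circuit $S$ can then be normalized uniquely as
\[
\beta_S=\sum_{i\in S^+}e_i-\sum_{i\in S^-}e_i\in\lt^k_\Z,\qquad S=S^+\sqcup S^-,\qquad\theta(\beta_S)>0 .
\]
Given $S$, put $(x_i,y_i)=(z_i,w_i)$ for $i\in S^+$ and $(x_i,y_i)=(w_i,z_i)$ for $i\in S^-$. The cocharacter $\beta_S$ acts with weight $1$ on $x=(x_i)_{i\in S}$, with weight $-1$ on $y=(y_i)_{i\in S}$, and trivially on the other coordinates. Write $T^I\le T^n$ for the coordinate subtorus indexed by $I$.

\begin{lemma}
\label{stability}
Let $S$ be a circuit.
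\begin{enumerate}
\item Every semistable point has $x\neq0$. The converse holds for points with $\mu_i\ne0$ for all $i\notin S$.
\item $T^k\cap T^I$ is trivial for independent $I$, and $T^k\cap T^S=\beta_S(\C^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\theta(\beta_S)>0$. The $\chi_i$ with $i\notin S$ have common kernel $\C\beta_S$, so the weights $\pm\chi_i$, $i\notin S$, generate the hyperplane $\beta_S^\perp$ as a cone. Together with the weight of any $x_j$ they generate the half-space containing $\theta$.

(2) For independent $I$ the map $T^I\to T^d$ is injective by unimodularity. For $j\in S$ we have $T^S=\beta_S(\C^*)\times T^{S\setminus j}$, and $S\setminus j$ is independent.
\end{proof}

At a semistable point, the set $I=\{i:z_i=w_i=0\}$ is independent by (1), so the stabilizer $T^k\cap T^I$ is trivial by (2). Thus $Y$ is the quotient of the semistable locus by a free action. In particular $Y$ is smooth and the moment map $\mu$ is a submersion. Since the weights sum to zero, $c_1(Y)=0$.

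\subsection{Cohomology}
The character $\chi_i$ defines a line bundle on $Y$ with section $z_i$, and $\theta$ defines an ample line bundle. The groups $H_2(\MM,\Z)=H_2(Y,\Z)$ are identified with $\lt^k_\Z$ so that these bundles have degrees $\chi_i(\beta)$ and $\theta(\beta)$ on the class $\beta$.

Let $\Nov$ be the ring of series $\sum_{\beta\in\lt^k_\Z}c_\beta q^\beta$ which, for each $N$, have finitely many terms with $\theta(\beta)\le N$. It is a domain, since the parts of lowest $\theta$-degree multiply as Laurent polynomials.

Let $u_i,\bar u_i\in H^2_\TT(Y)$ be the classes of the divisors $z_i=0$ and $w_i=0$. The function $\mu_i$ has $\GG$-weight $\hbar$, so $\bar u_i$ restricts to $\hbar-u_i$ in $H^2_\GG(\MM)$. Given a circuit $S$, we write $v_i,\bar v_i$ for the classes of $x_i=0$ and $y_i=0$. These are $u_i,\bar u_i$, interchanged when $i\in S^-$.

\begin{theorem}[\cite{HP}]
\label{classical}
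The ring $H^\bullet_\GG(\MM)$ is the quotient of $\C[u_1,\dots,u_n,\hbar]$ by the left-hand sides of (\ref{relations}). It is a free module over $H_\GG^\bullet(pt)$, where $\xi\in(\lt^d)^*$ acts as $c_\xi=\sum_i\xi(a_i)u_i$.
\end{theorem}

\section{Quantum products of divisors}
\label{secdivisors}

\noindent
In this section we establish the relations on $Y$ up to a universal power series.

\begin{proposition}
\label{universal}
For each $s\ge2$ there is a series $f_s(t)=t+O(t^2)$ in $\C[[t]]$ with the following property. For every smooth arrangement and every circuit $S$ of size $s$,
\begin{equation}
\label{eqnuniversal}
\prod^*_{i\in S}v_i=f_s(q^{\beta_S})\prod^*_{i\in S}\bar v_i
\end{equation}
in the $\TT$-equivariant quantum cohomology of $Y$.
\end{proposition}

\subsection{A dimension count}
For $I\subset\{1,\dots,n\}$ let
\[
Y_I=\{\mu_i=0:i\in I\}\subset Y .
\]
An irreducible component of $Y_I$ is obtained by setting one of $z_i,w_i$ to zero for each $i\in I$, and has codimension $|I|$. Let $V_I\subset H^\bullet_\TT(Y)$ be the $\C$-span of the classes of the components. Equivalently, $V_I$ is spanned by the cup products $\prod_{i\in I}\gamma_i$ with $\gamma_i\in\{u_i,\bar u_i\}$.

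\begin{lemma}
\label{support}
Choose $\gamma_i\in\{u_i,\bar u_i\}$ for each $i\in I$. Then $\prod^*_{i\in I}\gamma_i$ lies in $V_I\otimes\Nov$. If $I$ is independent, it equals $\prod_{i\in I}\gamma_i$.
\end{lemma}

\begin{proof}
Let $j\in I$, $\gamma\in V_{I\setminus j}$ and $\beta\neq0$. By induction on $|I|$, it is enough to show that $(\gamma_j*\gamma)_\beta$ lies in $V_I$, and that it vanishes if $I$ is independent.

The classes $\gamma_j$ and $\gamma$ are supported on $Y_{\{j\}}$ and $Y_{I\setminus j}$. Consider a stable map of class $\beta$ whose image meets both. Each $\mu_i$ is constant along the map, and so vanishes on it for $i\in I$. It also vanishes when $\chi_i(\beta)\neq0$, since otherwise $z_i$ would be a nowhere zero section of a line bundle of nonzero degree. The image therefore lies in $Y_J$, where
\[
J=I\cup\{i:\chi_i(\beta)\ne0\}.
\]
Hence $(\gamma_j*\gamma)_\beta$ is the pushforward of an equivariant Borel--Moore class on $Y_J$ of dimension $\dim Y-|I|$.

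If $J\neq I$, this dimension exceeds $\dim Y_J$ and the class is zero. If $J=I$, the class is a linear combination of the components of $Y_I$. In that case $\beta$ is a nonzero relation supported on $I$, so $I$ is dependent.
\end{proof}

\subsection{The local model}
\label{seclocal}
We first prove (\ref{eqnuniversal}) for the Lawrence variety of $T^*\PP^{s-1}$, namely
\[
E_s=\{(x,y)\in\C^s\times\C^s:x\ne0\}/\C^*,
\]
with its torus $\TT_s=(\C^*)^{2s}/\C^*$. By the Gysin sequence,
\begin{equation}
\label{localring}
H^\bullet_{\TT_s}(E_s)=\C[v_1,\dots,v_s,\bar v_1,\dots,\bar v_s]/(v_1\cdots v_s).
\end{equation}

The variety $E_s$ is the total space of $\OO(-1)^{\oplus s}$ over $P=\PP^{s-1}$, so every nonconstant stable map lands in the zero section $P$. This has codimension $s$ and class $[P]=\bar v_1\cdots\bar v_s$. Quantum corrections of degree less than $s$ therefore vanish, and those of degree $s$ are scalar multiples of $[P]$. Writing $t$ for the Novikov variable of a line, we get
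\[
\prod^*_i v_i=A(t)\,[P],\qquad\prod^*_i\bar v_i=B(t)\,[P]
\]
for some $A,B\in\C[[t]]$ with $A(0)=0$ and $B(0)=1$.

On a genus zero stable map of degree one, the pullback of $\OO(-1)$ has no cohomology. So in degree one the virtual class is the fundamental class of $\moduli_{0,3}(P,1)$. Non-equivariantly, $v_1$ and $v_2\cdots v_s$ restrict to a hyperplane and a point of $P$. Thus $A'(0)$ is the number of lines in $P$ through two general points and meeting a general hyperplane, which is $1$. We define
\[
f_s=A/B=t+O(t^2).
\]

\subsection{Reduction to the local model}

\begin{proof}[Proof of Proposition \ref{universal}]
Let $F\subset Y$ be the fiber of $(\mu_i)_{i\notin S}:Y\to\C^{n-s}$ over the regular value $(1,\dots,1)$. By Lemma \ref{stability}(1),
\[
F=\left(\{(x,y):x\neq0\}\times(\C^*)^{n-s}\right)/T^k,
\]
where the last factor has coordinates $z_i$, $i\notin S$. The projection from $F$ to the torus $(\C^*)^{n-s}/T^k$ is a submersion. By Lemma \ref{stability}(2), its fiber over the identity is
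\[
\{(x,y):x\ne0\}/\beta_S(\C^*)=E_s,
\]
and a line in this fiber has class $\beta_S$.

Both maps are invariant under the torus $\TT_s\le\TT$ which scales $x$ and $y$. Applying Lemma \ref{fiber} twice, we see that the restriction $H^\bullet_\TT(Y)\to H^\bullet_{\TT_s}(E_s)$ preserves quantum products, with $t=q^{\beta_S}$. By section \ref{seclocal}, the two sides of (\ref{eqnuniversal}) have the same restriction.

Both sides lie in $V_S\otimes\Nov$ by Lemma \ref{support}, so it remains to check that restriction is injective on $V_S$. Of the $2^s$ monomials spanning $V_S$, the monomial $\prod_{i\in S}v_i$ is zero by Lemma \ref{stability}(1). The others have linearly independent images in (\ref{localring}).
\end{proof}

\section{Generators and relations}
\label{secrelations}

\noindent
We now identify the series $f_s$, and then check that the resulting relations are complete.

\subsection{An arrangement with three circuits}

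\begin{proposition}
\label{linear}
For all $s\geq 2$ we have $f_s(t)=t$.
\end{proposition}

\begin{proof}
Let $a_2,\dots,a_s$ be a basis of $\Z^{s-1}$, let $a_0=a_1=-(a_2+\dots+a_s)$, and take $\theta=\chi_0+\chi_2$. These vectors are unimodular. The circuits are $\{0,1\}$, $\{1,2,\dots,s\}$ and $\{0,2,\dots,s\}$, with relations
\[
\alpha=e_0-e_1,\qquad\beta=e_1+e_2+\dots+e_s,\qquad\alpha+\beta=e_0+e_2+\dots+e_s .
\]
Since $\theta$ is positive on all three, the arrangement is smooth and these are its classes $\beta_S$.

Put $U=u_2*\dots*u_s$ and $\bar U=\bar u_2*\dots*\bar u_s$. Proposition \ref{universal} gives
\begin{align*}
u_0*\bar u_1&=f_2(q^\alpha)\;\bar u_0*u_1,\\
u_1*U&=f_s(q^\beta)\;\bar u_1*\bar U,\\
u_0*U&=f_s(q^{\alpha+\beta})\;\bar u_0*\bar U .
\end{align*}
Compute $u_0*\bar u_1*U$ once from the first two equations and once from the third. With $W=\bar u_0*\bar u_1*\bar U$, we find
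\[
f_2(q^\alpha)f_s(q^\beta)\,W=f_s(q^{\alpha+\beta})\,W .
\]
The constant term of $W$ is $\bar u_0\bar u_1\cdots\bar u_s$. At the point $z=(1,\dots,1)$, $w=0$ of $Y$, which is fixed by $\C^*\le\GG$, this class restricts to $\hbar^{s+1}$. So $W\neq0$, and since $\Nov$ is a domain,
\[
f_2(q^\alpha)f_s(q^\beta)=f_s(q^{\alpha+\beta}).
\]
The coefficient of $q^{\alpha+m\beta}$ on the left is the coefficient of $t^m$ in $f_s$. On the right it is $1$ for $m=1$ and $0$ otherwise.
\end{proof}

\subsection{Completeness of the relations}

\begin{proof}[Proof of Theorem \ref{main}]
Write $H=H^\bullet_\GG(\MM)$. By Lemma \ref{fiber} applied to $\mu$, the restriction $H^\bullet_\TT(Y)\to H$ preserves quantum products. As $f_s(t)=t$, it takes (\ref{eqnuniversal}) to (\ref{relations}).

Let $\Lambda\subset\Nov$ be as in Proposition \ref{rational}, and let $R$ be the quotient of $\Lambda[u_1,\dots,u_n,\hbar]$ by the relations (\ref{relations}). We have obtained a homomorphism of graded $\Lambda$-algebras
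\[
\Phi:R\to(H\otimes\Nov,*).
\]
The \emph{support} of a monomial in $u_1,\dots,u_n,\hbar$ is the set of $i$ such that $u_i$ divides it. Call the monomial \emph{standard} if its support is independent. Modulo $\hbar$, and up to sign, relation (\ref{relations}) reads
\[
\left(1-(-1)^{|S|}q^{\beta_S}\right)\prod_{i\in S}u_i=0 .
\]
The first factor is a unit in $\Lambda$, so every nonstandard monomial lies in $\hbar R$. By induction on the degree, the standard monomials span $R$ over $\Lambda$.

By Theorem \ref{classical}, $\hbar$ is not a zero divisor in $H$, and $H/\hbar H$ is the quotient of $\C[u_1,\dots,u_n]$ by the monomials $\prod_{i\in S}u_i$. Hence the standard monomials, formed with the cup product, are a basis of $H$. Their quantum counterparts differ from them by terms $q^\beta$ with $\theta(\beta)>0$, and so are a $\Nov$-basis of $H\otimes\Nov$.

Thus $\Phi$ takes a spanning set to a basis. It is therefore injective, and it induces an isomorphism $R\otimes_\Lambda\Nov\cong(H\otimes\Nov,*)$.
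\end{proof}

\subsection{Rationality}

\begin{proof}[Proof of Proposition \ref{rational}]
Since $\Phi$ is injective, we need only show that $\Phi(R)=H\otimes\Lambda$. We claim that $R$ is spanned over $\Lambda[\hbar,c_\xi]$ by the squarefree monomials $u_I=\prod_{i\in I}u_i$ with $I$ independent.

We argue by induction on the degree of a monomial and, in each degree, by descending induction on the size of its support $I$. Elements of $\hbar R$ are covered by the induction on degree. So we may assume that $I$ is independent and that $u_j^2$ divides the monomial for some $j$. Choose $\xi$ with $\xi(a_i)=\delta_{ij}$ for $i\in I$, and substitute
\[
u_j=c_\xi-\sum_{i\notin I}\xi(a_i)u_i
\]
for one factor $u_j$. The result is $c_\xi$ times a monomial of lower degree, plus monomials of larger support. This proves the claim.

Setting all $q^{\beta_S}=0$, the claim shows that the cup products $u_I$ span $H$ over $H^\bullet_\GG(pt)$. Now $\Phi$ is linear over $\Lambda[\hbar,c_\xi]$, and $\Phi(u_I)=u_I$ by Lemma \ref{support}, restricted to $\MM$. Hence $\Phi(R)=H\otimes\Lambda$.
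\end{proof}

\begin{remark}
The contribution of multiple covers, which is an input in \cite{MS}, can now be read off. The nonconstant coefficients of $A$ and $B$ in section \ref{seclocal} are integrals over the compact spaces $\moduli_{0,3}(P,m)$. They can be computed non-equivariantly, where $\bar v_i=-v_i$, so $B=1+(-1)^sA$. Together with $A=tB$ this gives
\[
A(t)=\frac{t}{1-(-1)^st}.
\]
For $s=2$ this is the formula of Aspinwall and Morrison \cite{AM}. For general $s$, compare \cite{LLW}.
\end{remark}

\end{document}
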